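\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\EP}{E_{\mathbb P}}
\newcommand{\tol}{\xrightarrow{\mathcal L}}
\newcommand{\ol}{\overline}
\title{\textbf{On an elementary proof of the comparison of estimators of an infinite dimensional mean in finite populations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dey and Chaudhuri compared the Horvitz-Thompson (HT), Rao-Hartley-Cochran (RHC) and generalized regression (GREG) estimators of a Hilbert space valued finite population mean. They proved that the GREG estimator is asymptotically at least as efficient as the other two, and that the best sampling design for it depends on the degree of heteroscedasticity. We give a short proof of these results and of the underlying limit theorems, which uses no earlier limit theorem from survey sampling. The main tool is an exact identity for the Rao-Sampford design, obtained by exchanging a sampled unit with an unsampled one. This identity yields the inclusion probabilities, a variance bound, asymptotic normality and the reduction of every high entropy $\pi$PS design to the Rao-Sampford design. The proof needs second moments in place of fourth moments.
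\end{abstract}

\section{Introduction}
Cardot and Josserand (2011) and Cardot, Goga and Lardin (2013) studied the HT estimator and a model assisted estimator for populations of curves. Dey and Chaudhuri (2024), referred to as DC below, took the observations in a separable Hilbert space. They treated simple random sampling without replacement (SRSWOR), the Lahiri-Midzuno-Sen (LMS) design, high entropy $\pi$PS (HE$\pi$PS) designs and the RHC design. Their main conclusions are as follows.
\begin{itemize}
\item The HT and RHC estimators are asymptotically never better than the GREG estimator. For HE$\pi$PS and RHC designs, this is under a linear model.
\item If the error in that model scales as the power $\eta$ of the size variable, then SRSWOR is the best of these designs for the GREG estimator when $\eta<1/2$, and HE$\pi$PS designs are the best when $\eta>1/2$.
\end{itemize}

The difficulty lies in the asymptotic normality of the estimators. DC obtain it through six lemmas, which rest on the variance approximation of H\'ajek (1964) for rejective sampling, the central limit theorem of Berger (1998) for high entropy designs, the martingale based theorem of Ohlsson (1986) for the RHC design, and a criterion of Kundu, Majumdar and Mukherjee (2000). Rejective sampling is also the starting point of Bertail, Chautru and Cl\'emen\c con (2017), Pasquazzi (2019), Chauvet, Bouriaud and Duong (2026) and Skalnes and Oberst (2026). Its inclusion probabilities differ from its parameters, and H\'ajek's theory has to estimate the difference.

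In this article we start from the Rao-Sampford (RS) design. Under this design, a centered sample total is \emph{exactly} the drift of a reversible exchange of two units. We then need no expansion of inclusion probabilities, no coupling with Poisson sampling and no local limit theorem. A second simplification is to prove normality only for variables with finitely many values, and to extend it by continuity in $L^2$. This deals at once with infinite dimension, Lindeberg conditions and singular covariances. The outside results that we use are the strong law of large numbers (SLLN), textbook facts on weak convergence, and Pinsker's inequality.

Several ingredients are due to others. The exchange argument is the method of exchangeable pairs of Stein (1986), in the characteristic function form of Tikhomirov (1980). Dey and Terlov (2021) apply exchangeable pairs to conditional limit theorems. The inclusion probabilities of the RS design are due to Sampford (1967), and its representation \eqref{rs} is classical (H\'ajek (1981); Bondesson, Traat and Lundqvist (2006)). For its variance and its asymptotic normality, see Gabler (1981), V\'\i\v sek (1979) and Pr\'a\v skov\'a (1984). Berger (1998) used divergence to transfer limit theorems between designs and showed that the RS design has high entropy. Our transfer uses a Pythagorean argument as in Csisz\'ar (1975). The linearization of the GREG estimator is standard, and the final comparison of three scalars is that of DC. We are not aware of an earlier use of the identity \eqref{swap}.

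Section \ref{s2} defines the estimators. Section \ref{s3} states the results, which contain Propositions 3.1--3.3 and Theorems 3.1--3.4 of DC (numbered as in the arXiv version). The designs are recalled in Appendix A, and the proofs are in Appendix B.

\section{Estimators for Hilbert space valued data}\label{s2}
Unit $i$ of the population $\{1,\ldots,N\}$ carries a study value $Y_i$ in a real separable Hilbert space $\mathcal H$, a covariate $Z_i\in\mathbb R^r$ and a size $X_i>0$. A sample $s$ consists of $n<N$ units, and $\pi_i$ is the probability that $i\in s$. By a \emph{variable} $V$ we mean a Borel function of $(Y,Z,X)$ with values in some separable Hilbert space. Its value at unit $i$ is $V_i$. Put
\[
\ol V=\frac1N\sum_{i=1}^NV_i,\qquad \hat V=\sum_{i\in s}d_iV_i,\qquad TV=\sqrt n\,(\hat V-\ol V).
\]
Here $d_i=(N\pi_i)^{-1}$, except under the RHC design. There $d_i=Q_i(NX_i)^{-1}$, where $Q_i$ is the total size of the group containing $i$. Thus $\hat Y$ is the RHC estimator under the RHC design and the HT estimator otherwise.

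Write $u\otimes v$ for the operator $h\mapsto\langle u,h\rangle v$, and $\hat1=\sum_{i\in s}d_i$. Let
\[
\hat C_{zy}=\widehat{Z\otimes Y}/\hat1-(\hat Z/\hat1)\otimes(\hat Y/\hat1),
\]
and define $\hat C_{zz}$ in the same way. The GREG estimator is
\[
\hat Y_{GREG}=\hat Y/\hat1+\hat B(\ol Z-\hat Z/\hat1),\qquad \hat B=\hat C_{zy}\hat C_{zz}^{-1}.
\]
It may be defined arbitrarily when $\hat C_{zz}$ is singular.

\section{Comparison of the estimators under a superpopulation}\label{s3}
The population consists of the first $N$ terms of a sequence of i.i.d.\ copies of $(Y,Z,X)$ on $(\Omega,\mathcal F,\mathbb P)$. Both $N$ and $n$ tend to infinity with an index $\nu$, which we suppress. We write $\EP$ for expectation under $\mathbb P$, and $\mu=\EP X$. The symbols $E$, $\mathrm{var}$, $\xrightarrow{p}$ and $\tol$ refer to the design, with the population held fixed. \emph{The following three assumptions are in force in all propositions and theorems.}

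\begin{assumption}\label{a1}
$n/N\to\lambda\in[0,1)$. In statements that involve HE$\pi$PS designs, also $\lambda<\mu/b$, with $b$ as below.
\end{assumption}
\begin{assumption}\label{a2}
There is a constant $b$ with $X\le b$, and $\max_{i\le N}X_i/\min_{i\le N}X_i=O(1)$ a.s.\ $[\mathbb P]$.
\end{assumption}
\begin{assumption}\label{a3}
$\EP\|Y\|^2+\EP\|Z\|^2<\infty$, and the covariance matrix $C_{zz}$ of $Z$ is positive definite (p.d.).
\end{assumption}
These are the assumptions of DC, with second moments replacing fourth moments. Since $\min_{i\le N}X_i$ tends to the essential infimum of $X$, Assumption \ref{a2} gives $b_0\le X\le b$ a.s.\ for some $b_0>0$.

Let $N_1,\ldots,N_n$ be the RHC group sizes and $\gamma=\sum_gN_g(N_g-1)/(N(N-1))$. Put $\psi(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part. This function is bounded and continuous, and it vanishes only at integers. The group sizes have mean $N/n$ and variance $\psi(N/n)$, so
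\begin{equation}\label{c}
n\gamma=\frac{N^2-nN+n^2\psi(N/n)}{N(N-1)}\longrightarrow c=1-\lambda+\lambda^2\psi(1/\lambda),
\end{equation}
where the last term is $0$ if $\lambda=0$. Each design enters the limits only through the two variables $\xi$ and $w$ in Table \ref{t1}. Both are bounded and bounded away from zero. The table also gives finite population versions $\tilde\xi_i$ and $\tilde w_i$. By the SLLN, \eqref{c} and \eqref{lms},
\begin{equation}\label{unif}
\max_{i\le N}\big(|\tilde\xi_i-\xi_i|+|\tilde w_i-w_i|\big)\to0\quad\text{a.s. }[\mathbb P].
\end{equation}

\begin{table}[ht]
\centering
\caption{Quantities attached to each design}\label{t1}
\begin{tabular}{lcccc}
\hline
Design & $\xi$ & $w$ & $\tilde\xi_i$ & $\tilde w_i$\\
\hline
SRSWOR, LMS & $1$ & $1-\lambda$ & $N\pi_i/n$ & $1/\tilde\xi_i-n/N$\\
HE$\pi$PS & $X/\mu$ & $1/\xi-\lambda$ & $N\pi_i/n$ & $1/\tilde\xi_i-n/N$\\
RHC & $X/\mu$ & $c/\xi$ & $X_i/\ol X$ & $n\gamma/\tilde\xi_i$\\
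\hline
\end{tabular}
\end{table}

For a square integrable variable $V$, define
\[
V^\circ=V-\xi\,\frac{\EP(w\xi V)}{\EP(w\xi^2)},\qquad \Sigma(V)=\EP(w\,V^\circ\otimes V^\circ).
\]
The map $V\mapsto V^\circ$ is an orthogonal projection for the norm $(\EP w\|V\|^2)^{1/2}$.

\begin{proposition}\label{p1}
Let $V$ be a variable. Under each of the four designs, a.s.\ $[\mathbb P]$,
\begin{itemize}
\item[(i)] $\hat V\xrightarrow{p}\EP V$ if $\EP\|V\|<\infty$;
\item[(ii)] $TV\tol\mathcal N(0,\Sigma(V))$ if $\EP\|V\|^2<\infty$.
\end{itemize}
\end{proposition}
The case $V=Y$ covers the HT and RHC estimators. Next, let $C_{zy}=\EP\{(Z-\EP Z)\otimes Y\}$ and $B=C_{zy}C_{zz}^{-1}$, and split $Y$ into its best linear predictor and a residual:
\[
M=\EP Y+B(Z-\EP Z),\qquad U=Y-M.
\]
\begin{proposition}\label{p2}
Under each of the four designs, $\sqrt n(\hat Y_{GREG}-\ol Y)\tol\mathcal N(0,\Sigma(U))$ a.s.\ $[\mathbb P]$.
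\end{proposition}

An estimator is called asymptotically at least as efficient as another if the limiting covariance operator of the second, minus that of the first, is non-negative definite. The comparisons below hold a.s.\ $[\mathbb P]$.

\begin{theorem}\label{th1}
The limit laws of the HT and GREG estimators do not change when SRSWOR is replaced by the LMS design. Under either design, the GREG estimator is asymptotically at least as efficient as the HT estimator.
\end{theorem}

The next two theorems concern the model
\begin{equation}\label{model}
Y=\beta_0+\sum_{j=1}^rZ^{(j)}\beta_j+\epsilon X^\eta,
\end{equation}
where $Z=(Z^{(1)},\ldots,Z^{(r)})$, $\beta_j\in\mathcal H$, $\eta\ge0$, and $\epsilon$ is centered and independent of $(Z,X)$.

\begin{theorem}\label{th2}
Under \eqref{model}, the GREG estimator is asymptotically at least as efficient as the HT estimator for every HE$\pi$PS design, and as the RHC estimator for the RHC design.
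\end{theorem}

\begin{theorem}\label{th3}
Let \eqref{model} hold, and let the covariance operator $C_\epsilon$ of $\epsilon$ be p.d. Among SRSWOR, HE$\pi$PS and RHC designs, those listed in Table \ref{t2} minimize the limiting covariance operator of the GREG estimator. Designs in the same cell give the same limit law. If $X$ is not a.s.\ constant, every unlisted design exceeds the minimum by a p.d.\ operator. Finally, with or without \eqref{model}, HE$\pi$PS and RHC designs give the GREG estimator the same limit law when $\lambda=0$.
\end{theorem}

\begin{table}[ht]
\centering
\caption{Best designs for the GREG estimator}\label{t2}
\begin{tabular}{cccc}
\hline
 & $\lambda=0$ & $\lambda>0$, $1/\lambda\in\mathbb N$ & $\lambda>0$, $1/\lambda\notin\mathbb N$\\
\hline
$\eta<1/2$ & SRSWOR & SRSWOR & SRSWOR\\
$\eta=1/2$ & all three & all three & SRSWOR, HE$\pi$PS\\
$\eta>1/2$ & HE$\pi$PS, RHC & HE$\pi$PS & HE$\pi$PS\\
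\hline
\end{tabular}
\end{table}

The condition that $X$ is not constant is implicit in DC. Without it, SRSWOR and HE$\pi$PS designs tie for every $\eta$.

We end with covariance estimation. For the HT and RHC estimators, let $V=Y$ and $\tilde V_i=Y_i$. For the GREG estimator, let $V=U$ and $\tilde V_i=Y_i-\hat Y-\hat B(Z_i-\hat Z)$. In our notation, both covariance estimators of DC take the form
\[
\hat\Sigma=\sum_{i\in s}d_i\tilde w_i\,(\tilde V_i-\tilde\xi_i\hat t\,)\otimes(\tilde V_i-\tilde\xi_i\hat t\,),\qquad
\hat t=\frac{\sum_{i\in s}d_i\tilde w_i\tilde\xi_i\tilde V_i}{\sum_{i\in s}d_i\tilde w_i\tilde\xi_i^2}.
\]
(For the RHC design, note that $\sum_{i\in s}d_i\tilde\xi_i=1$.)

\begin{theorem}\label{th4}
Under each of the four designs, $\hat\Sigma\xrightarrow{p}\Sigma(V)$ in the Hilbert-Schmidt norm a.s.\ $[\mathbb P]$.
\end{theorem}

\section*{Appendix A: The sampling designs}
\noindent\textbf{SRSWOR.} All samples of size $n$ are equally likely.

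\medskip\noindent\textbf{LMS design.} One unit is drawn with probabilities $X_i/(N\ol X)$, and $n-1$ of the others are added by SRSWOR. Hence, uniformly in $i$,
\begin{equation}\label{lms}
P(s)=\binom Nn^{-1}\frac{\sum_{i\in s}X_i}{n\ol X},\qquad
\pi_i=\frac{n-1}{N-1}+\frac{N-n}{N-1}\,\frac{X_i}{N\ol X}=\frac nN\big(1+O(n^{-1})\big).
\end{equation}

\noindent\textbf{RHC design} (Rao, Hartley and Cochran (1962)). The population is split uniformly at random into $n$ groups of fixed sizes, which differ by at most one. Independently in each group, one unit is drawn with probability proportional to $X_i$.

\medskip\noindent\textbf{Rejective design.} This is a design $R(s)\propto\prod_{i\in s}\alpha_i$ on samples of size $n$, with all $\alpha_i>0$.

\medskip\noindent\textbf{HE$\pi$PS design.} This is a design $P$ with $\pi_i=nX_i/(N\ol X)$ such that, for some rejective design $R$, $D(P\|R)=\sum_sP(s)\log\{P(s)/R(s)\}\to0$ a.s.\ $[\mathbb P]$.

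\medskip\noindent\textbf{RS design.} Let $p_1,\ldots,p_N\in(0,1)$ have sum $n$, and put $q_i=1-p_i$. One draw is made with probabilities $p_i/n$, and $n-1$ further independent draws with probabilities proportional to $p_i/q_i$. The outcome is conditioned on having no repetition. Summing over the unit drawn first gives
\begin{equation}\label{rs}
S(s)\propto K(s)\prod_{i\in s}\frac{p_i}{q_i},\qquad K(s)=\sum_{i\in s}q_i=\sum_{j\notin s}p_j.
\end{equation}
The two expressions for $K$ agree because $|s|=n=\sum_ip_i$. SRSWOR is the case $p_i=n/N$.

\section*{Appendix B: Three lemmas and the proofs of the results}
The lemmas concern non-random populations.

\begin{lemma}\label{l1}
For real numbers $a_1,\ldots,a_N$, let $L=\sum_{i\in s}a_i-\sum_{i=1}^Np_ia_i$. Under the RS design, the following hold.
\begin{itemize}
\item[(i)] $EL=0$, so that $\pi_i=p_i$, and $EL^2\le2\sum_ip_iq_ia_i^2$.
\item[(ii)] Suppose that the $a_i$ are bounded uniformly in $i$ and $\nu$, and that $n^{-1}\sum_ip_iq_ia_i^k\to m_k$ for $k=0,1,2$, with $m_0>0$. Then $L/\sqrt n\tol\mathcal N(0,\sigma^2)$, where $\sigma^2=m_2-m_1^2/m_0$.
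\end{itemize}
\end{lemma}
\begin{proof}
Put $A_k=\sum_{i\in s}q_ia_i^k$ and $A_k'=\sum_{j\notin s}p_ja_j^k$. The two expressions for $K$ give
\[
L=A_1-A_1'=\frac1K\sum_{i\in s,\,j\notin s}q_ip_j(a_i-a_j).
\]
Give the triple $(s,i,j)$, with $i\in s$ and $j\notin s$, the weight
\[
\frac{S(s)\,q_ip_j}{K(s)}\ \propto\ p_ip_j\prod_{l\in s\setminus\{i\}}\frac{p_l}{q_l}.
\]
The involution $(s,i,j)\mapsto((s\setminus\{i\})\cup\{j\},j,i)$ preserves this weight. It changes the sign of $a_i-a_j$, and it turns $L$ into $L-a_i+a_j$. Therefore, for every $f:\mathbb R\to\mathbb C$,
\begin{equation}\label{swap}
E\{Lf(L)\}=E\bigg[\frac1{2K}\sum_{i\in s,\,j\notin s}q_ip_j(a_i-a_j)\{f(L)-f(L-a_i+a_j)\}\bigg].
\end{equation}

(i) Taking $f=1$ gives $EL=0$ for all $(a_i)$, and hence $\pi_i=p_i$. Thus $A_k$ and $A_k'$ both have mean $\sum_ip_iq_ia_i^k$. Taking $f(x)=x$ gives $EL^2=E\Gamma$, where
\[
\Gamma=\frac1{2K}\sum_{i\in s,\,j\notin s}q_ip_j(a_i-a_j)^2=\frac{A_2+A_2'}2-\frac{A_1A_1'}K.
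\]
Since $(a_i-a_j)^2\le2a_i^2+2a_j^2$, we have $\Gamma\le A_2+A_2'$. This proves (i).

(ii) Up to an additive constant, each of $A_k$ and $A_k'$ is a sample total of bounded numbers. By (i), their variances are $O(n)$, so $A_k/n$ and $A_k'/n$ tend to $m_k$ in probability. As $K=A_0$, it follows that $\Gamma/n\xrightarrow{p}\sigma^2$. The weights $q_ip_j/K$ add up to $K\le n$. Hence $\Gamma/n$ is bounded, and $E|\Gamma/n-\sigma^2|\to0$.

Now take $f(x)=\exp(\mathrm itx/\sqrt n)$ and $\varphi(t)=Ef(L)$. The difference in braces in \eqref{swap} equals $f(L)\{\mathrm it(a_i-a_j)/\sqrt n+O(t^2/n)\}$. Therefore
\[
\varphi'(t)=\frac{\mathrm i}{\sqrt n}E\{Lf(L)\}=-tE\Big\{\frac\Gamma nf(L)\Big\}+O\Big(\frac{t^2}{\sqrt n}\Big)=-\sigma^2t\varphi(t)+o(1),
\]
uniformly for bounded $t$. So the derivative of $e^{\sigma^2t^2/2}\varphi(t)$ tends to $0$ locally uniformly. Since $\varphi(0)=1$, we get $\varphi(t)\to e^{-\sigma^2t^2/2}$.
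\end{proof}

The next lemma requires no knowledge of the parameters of the rejective design in the definition of high entropy.

\begin{lemma}\label{l2}
Let $P$ be a design of size $n$ with inclusion probabilities $p_i\in(0,1-\delta]$, where $\delta>0$. Let $S$ be the RS design with parameters $p_i$. Then, for every rejective design $R$,
\[
\sum_s|P(s)-S(s)|\le2\big\{2D(P\|R)+4/(n\delta)\big\}^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $R_0$ be the rejective design with $\alpha_i=p_i/q_i$. By \eqref{rs}, $S/R_0=K\,E_S(1/K)$. Put $m=E_SK=\sum_ip_iq_i$. We have $K\ge n\delta$, and $\mathrm{var}_S(K)\le2m$ by Lemma \ref{l1}(i). Using $\log x\le x-1$, we obtain
\[
D(S\|R_0)\le m\,E_S(1/K)-1=E_S\frac{(K-m)^2}{mK}\le\frac2{n\delta}.
\]
The function $\log(R/R_0)$ is a constant plus a sample total, and $P$ and $S$ have the same inclusion probabilities. Hence
\[
D(P\|R_0)-D(P\|R)=E_P\log\frac R{R_0}=E_S\log\frac R{R_0}=D(S\|R_0)-D(S\|R)\le\frac2{n\delta}.
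\]
Pinsker's inequality states that $\sum_s|P_1(s)-P_2(s)|\le\{2D(P_1\|P_2)\}^{1/2}$ for any two probability distributions. Apply it to $(P,R_0)$ and to $(S,R_0)$, and add.
\end{proof}

\begin{lemma}\label{l3}
Let $b_0\le X_i\le b$, let $n/N\to\lambda<1$, and let the $V_i$ be real. Under the RHC design, the following hold.
\begin{itemize}
\item[(i)] $E\hat V=\ol V$ and $E(TV)^2=n\gamma\big(\ol X\cdot\ol{V^2/X}-\ol V^{\,2}\big)$.
\item[(ii)] If the $V_i$ are uniformly bounded and $E(TV)^2\to\sigma^2$, then $TV\tol\mathcal N(0,\sigma^2)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the set of ordered pairs of distinct units, and let $\mathcal E\subset\mathcal D$ consist of the pairs lying in a common group. Each pair belongs to $\mathcal E$ with probability $\gamma$, and $|\mathcal E|=\gamma|\mathcal D|$. Given the groups, a group of total size $Q$ contributes $QV_i/(NX_i)$ to $\hat V$ with probability $X_i/Q$. So, given the groups, $TV$ is a sum of $n$ independent centered terms with total variance
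\[
\Gamma=\frac n{2N^2}\sum_{(i,j)\in\mathcal E}h_{ij},\qquad h_{ij}=X_iX_j\Big(\frac{V_i}{X_i}-\frac{V_j}{X_j}\Big)^2.
\]
Taking expectations gives (i).

In (ii), no group has more than $2N/n$ units, so each of the $n$ terms is $O(n^{-1/2})$. By Taylor's formula, the conditional characteristic function of $TV$ at $t$ is $\exp(-t^2\Gamma/2)+O(n^{-1/2})$, uniformly over the groupings. It remains to show that $\mathrm{var}(\Gamma)\to0$.

By \eqref{c}, $\Gamma$ is a bounded non-random multiple of the average $H$ of $h$ over $\mathcal E$. Now $H^2$ is the average of $h_{ij}h_{kl}$ over $\mathcal E^2$, and $(EH)^2$ is its average over $\mathcal D^2$. Call an element $((i,j),(k,l))$ \emph{proper} if its four units are distinct. The improper elements form a non-random fraction of $\mathcal E^2$, which is at most $8N/(n|\mathcal E|)=O(1/N)$. They form a fraction at most $4/N$ of $\mathcal D^2$. By symmetry, all proper elements of $\mathcal D^2$ are equally likely to lie in $\mathcal E^2$. Since $h$ is bounded, both $EH^2$ and $(EH)^2$ are therefore within $O(1/N)$ of the average of $h_{ij}h_{kl}$ over the proper elements of $\mathcal D^2$. Thus $\mathrm{var}(H)=O(1/N)$.
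\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Let $\ell=1$ in (i) and $\ell=2$ in (ii). Choose variables $V^{(k)}$, each with finitely many values, such that $\EP\|V-V^{(k)}\|^\ell\to0$. Fix a population sequence for which \eqref{unif} and, where relevant, the high entropy condition hold. We also require the SLLN to hold for $\|V\|^\ell$, for each $\|V-V^{(k)}\|^\ell$, and for each $X^j1_A$, where $j\in\{-1,0,1,2\}$ and $A$ is a level set of some $V^{(k)}$. This is a countable family, so we have discarded only a null set. Below, $C$ denotes constants that do not depend on $k$ or $\nu$.

In Steps 1 and 2, the design is SRSWOR, RHC, or RS with $p_i=nX_i/(N\ol X)$. For the last of these, we use the HE$\pi$PS row of Table \ref{t1}. Note that $\limsup\max_ip_i\le\lambda b/\mu<1$ in that case.

\smallskip\noindent\emph{Step 1: finitely many values.} Let $W$ be a real variable. Under SRSWOR and the RS design, take $a_i=W_i/\tilde\xi_i$ in Lemma \ref{l1}. Then
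\[
L/\sqrt n=TW,\qquad \frac1n\sum_ip_iq_ia_i^j=\frac1N\sum_i\tilde w_i\tilde\xi_i^{\,2-j}W_i^j\quad(j=0,1,2).
\]
Apply Lemma \ref{l1}(i), or Lemma \ref{l3}(i) for the RHC design, and sum over coordinates. For large $\nu$ and every Hilbert space valued variable $W$, this gives
\begin{equation}\label{bd}
E\|\hat W\|\le\frac1N\sum_i\|W_i\|,\qquad E\|TW\|^2\le\frac CN\sum_i\|W_i\|^2.
\end{equation}
The first bound is unbiasedness applied to $\|W\|$.

Now let $W=\langle V^{(k)},h\rangle$ for a vector $h$. Then Lemma \ref{l1}(ii) applies with $m_j=\EP(w\xi^{2-j}W^j)$. For the RHC design, Lemma \ref{l3}(ii) applies with $\sigma^2=c\{\EP(W^2/\xi)-(\EP W)^2\}$. In both cases, the limiting variance is
\[
\EP(wW^2)-\frac{\{\EP(w\xi W)\}^2}{\EP(w\xi^2)}=\langle\Sigma(V^{(k)})h,h\rangle.
\]
The values of $V^{(k)}$ span a finite dimensional space. So the Cram\'er-Wold device proves (ii) for $V^{(k)}$, and (i) for $V^{(k)}$ follows.

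\smallskip\noindent\emph{Step 2: general $V$.} Part (i) follows from Step 1 and the first bound in \eqref{bd}, applied to $V-V^{(k)}$.

For (ii), let $(\phi_j)$ be an orthonormal basis of the space of real square integrable variables, and let $(g_j)$ be i.i.d.\ standard normal. Put
\[
G(W)=\sum_jg_j\,\EP(\sqrt w\,W^\circ\phi_j).
\]
This is linear in $W$. By Parseval's identity, the series converges in mean square, $G(W)$ has law $\mathcal N(0,\Sigma(W))$, and $E\|G(W)\|^2=\EP w\|W^\circ\|^2\le C\EP\|W\|^2$. Let $f$ be bounded and $1$-Lipschitz. By Step 1, $Ef(TV^{(k)})\to Ef(G(V^{(k)}))$. Together with \eqref{bd}, this yields
\[
\limsup_{\nu\to\infty}|Ef(TV)-Ef(G(V))|\le C\big(\EP\|V-V^{(k)}\|^2\big)^{1/2}.
\]
Letting $k\to\infty$ proves (ii).

\smallskip\noindent\emph{Step 3: the remaining designs.} An HE$\pi$PS design has the same weights $d_i$ as the RS design. By Lemma \ref{l2}, their total variation distance tends to $0$. So (i) and (ii) carry over.

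By \eqref{lms} and \eqref{bd}, the distance $\sum_s|P(s)-S(s)|$ between the LMS design $P$ and SRSWOR $S$ equals $E_S|\hat X/\ol X-1|=O(n^{-1/2})$. So (i) and (ii) hold under the LMS design if the weights $1/n$ are used. The true weights are $n^{-1}(1+O(n^{-1}))$. Using them changes $\hat V$ by at most $Cn^{-2}\sum_{i\in s}\|V_i\|$. This is $O_p(1/n)$ under SRSWOR, and hence under the LMS design.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Apply Proposition \ref{p1}(i) to $1$, $Y$, $Z$, $Z\otimes Z$ and $Z\otimes Y$, the last two in the Hilbert-Schmidt norm. This gives $\hat1\xrightarrow{p}1$ and $\hat B\xrightarrow{p}B$. By the definition of $U$,
\[
\hat Y_{GREG}-\ol Y=(\hat U/\hat1-\ol U)+(B-\hat B)(\hat Z/\hat1-\ol Z).
\]
For any variable $V$, we have $\sqrt n(\hat V/\hat1-\ol V)=(TV-\ol V\,T1)/\hat1$. Here $TZ$, $TU$ and $T1$ are $O_p(1)$ by Proposition \ref{p1}(ii), and $\ol U\to0$ by the SLLN. Hence $\sqrt n(\hat Y_{GREG}-\ol Y)=TU+o_p(1)$, and Proposition \ref{p1}(ii) completes the proof.
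\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
SRSWOR and the LMS design have the same $(\xi,w)$, and hence the same limit laws. We claim that in both theorems
\begin{equation}\label{orth}
\EP(w\xi U)=0,\qquad\EP(w\,M\otimes U)=0.
\end{equation}
In Theorem \ref{th1}, $w$ and $\xi$ are constant, and \eqref{orth} follows from the normal equations $\EP U=0$ and $\EP(Z\otimes U)=0$. Under \eqref{model}, $\epsilon X^\eta$ is centered and uncorrelated with $Z$, so $U=\epsilon X^\eta$. Then $\EP(U\mid Z,X)=0$, which again gives \eqref{orth}.

By \eqref{orth}, $U^\circ=U$ and $\EP(w\,M^\circ\otimes U)=0$. Since $Y^\circ=M^\circ+U$, we get $\Sigma(Y)-\Sigma(U)=\Sigma(M)$, which is non-negative definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Under \eqref{model}, $U^\circ=U=\epsilon X^\eta$, so $\Sigma(U)=\EP(wX^{2\eta})\,C_\epsilon$. Denote the scalar $\EP(wX^{2\eta})$ by $v_S$, $v_H$ and $v_R$ for SRSWOR, HE$\pi$PS and RHC designs, respectively. Put
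\[
\theta=\mathrm{cov}_{\mathbb P}(X^{2\eta-1},X),\qquad\tau=(c-1+\lambda)\,\mu\,\EP X^{2\eta-1}.
\]
Table \ref{t1} gives
\[
v_S-v_H=\theta,\qquad v_R-v_H=\lambda\theta+\tau,\qquad v_R-v_S=\tau-(1-\lambda)\theta.
\]
By \eqref{c}, $\tau=0$ in the first two columns of Table \ref{t2}, and $\tau>0$ in the third. If $X'$ is an independent copy of $X$, then $2\theta=\EP\{(X^{2\eta-1}-X'^{\,2\eta-1})(X-X')\}$. So $\theta$ has the sign of $2\eta-1$ when $X$ is not constant, and $\theta=0$ otherwise. Table \ref{t2} and the assertions about it follow. Finally, if $\lambda=0$, then $c=1$, and HE$\pi$PS and RHC designs have the same $(\xi,w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Let $\rho=1+\|Y\|+\|Z\|$. Then $\|V_i\|\le C\rho_i$. As $\hat Y$, $\hat Z$ and $\hat B$ are consistent, $\max_i\|\tilde V_i-V_i\|/\rho_i=o_p(1)$. Also, $\sum_{i\in s}d_i\rho_i^2=O_p(1)$ by Proposition \ref{p1}(i). In view of \eqref{unif}, removing the tildes changes the two sums in $\hat t$ by $o_p(1)$. So Proposition \ref{p1}(i) gives $\hat t\xrightarrow{p}\EP(w\xi V)/\EP(w\xi^2)$. The same bounds then give
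\[
\hat\Sigma=\sum_{i\in s}d_iw_i\,V_i^\circ\otimes V_i^\circ+o_p(1)
\]
in the Hilbert-Schmidt norm. Apply Proposition \ref{p1}(i) to the integrable variable $w\,V^\circ\otimes V^\circ$.
\end{proof}

\section*{References}
\begingroup\footnotesize\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}
Berger, Y. G. (1998). Rate of convergence to normal distribution for the Horvitz-Thompson estimator. \emph{J. Statist. Plann. Inference} 67, 209--226.

Bertail, P., Chautru, E. and Cl\'emen\c con, S. (2017). Empirical processes in survey sampling with (conditional) Poisson designs. \emph{Scand. J. Stat.} 44, 97--111.

Bondesson, L., Traat, I. and Lundqvist, A. (2006). Pareto sampling versus Sampford and conditional Poisson sampling. \emph{Scand. J. Stat.} 33, 699--720.

Cardot, H., Goga, C. and Lardin, P. (2013). Uniform convergence and asymptotic confidence bands for model-assisted estimators of the mean of sampled functional data. \emph{Electron. J. Stat.} 7, 562--596.

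Cardot, H. and Josserand, E. (2011). Horvitz-Thompson estimators for functional data: asymptotic confidence bands and optimal allocation for stratified sampling. \emph{Biometrika} 98, 107--118.

Chauvet, G., Bouriaud, O. and Duong, T. H. K. (2026). Inference for two-stage sampling in spatial surveys. arXiv:2609.20065.

Csisz\'ar, I. (1975). $I$-divergence geometry of probability distributions and minimization problems. \emph{Ann. Probab.} 3, 146--158.

Dey, A. and Chaudhuri, P. (2024). On estimators of the mean of infinite dimensional data in finite populations. \emph{Bernoulli} 30(1), doi:10.3150/23-BEJ1617. arXiv:2305.15124.

Dey, P. S. and Terlov, G. (2021). Stein's method for conditional central limit theorem. arXiv:2109.09274.

Gabler, S. (1981). A comparison of Sampford's sampling procedure versus unequal probability sampling with replacement. \emph{Biometrika} 68, 725--727.

H\'ajek, J. (1964). Asymptotic theory of rejective sampling with varying probabilities from a finite population. \emph{Ann. Math. Statist.} 35, 1491--1523.

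H\'ajek, J. (1981). \emph{Sampling from a Finite Population}. Dekker, New York.

Kundu, S., Majumdar, S. and Mukherjee, K. (2000). Central limit theorems revisited. \emph{Statist. Probab. Lett.} 47, 265--275.

Ohlsson, E. (1986). Asymptotic normality of the Rao-Hartley-Cochran estimator: an application of the martingale CLT. \emph{Scand. J. Stat.} 13, 17--28.

Pasquazzi, L. (2019). Functional central limit theorems for conditional Poisson sampling designs. arXiv:1905.01021.

Pr\'a\v skov\'a, Z. (1984). On the rate of convergence in Sampford-Durbin sampling from a finite population. \emph{Statist. Decisions} 2, 339--350.

Rao, J. N. K., Hartley, H. O. and Cochran, W. G. (1962). On a simple procedure of unequal probability sampling without replacement. \emph{J. Roy. Statist. Soc. Ser. B} 24, 482--491.

Sampford, M. R. (1967). On sampling without replacement with unequal probabilities of selection. \emph{Biometrika} 54, 499--513.

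Skalnes, E. and Oberst, M. (2026). Fixed-size active statistical inference. arXiv:2610.27389.

Stein, C. (1986). \emph{Approximate Computation of Expectations}. Institute of Mathematical Statistics, Hayward.

Tikhomirov, A. N. (1980). On the convergence rate in the central limit theorem for weakly dependent random variables. \emph{Theory Probab. Appl.} 25, 790--809.

V\'\i\v sek, J. \'A. (1979). Asymptotic distribution of simple estimate for rejective, Sampford and successive sampling. In \emph{Contributions to Statistics} (J. Jure\v ckov\'a, ed.). Academia, Prague.
\par\endgroup
\end{document}
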